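\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Constraining Extra Singlet Down Quarks\\
with a Sum Rule for $B-\bar B$ Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Vector-like SU(2)-singlet down quarks multiply the $B-\bar B$ mixing amplitude by a factor $r_d^2e^{2i\theta_d}$, and so affect the CP asymmetry $a_{\psi K_S}$. We show that the tree-level $Z$ exchange and its interference with the top loop combine into the square of the $B\to\mu^+\mu^-$ amplitude. The resulting sum rule gives two-sided, closed-form bounds on $\theta_d$ and $r_d$ that use no CKM element and no decay constant. For a singlet of mass 1.5~TeV and ${\rm BR}(B\to\mu^+\mu^-)\leq1.9\times10^{-10}$, we find $|\sin2\theta_d|\leq0.05$ and $0.94\leq r_d^2\leq1.05$. The relative new contribution to the mixing is at most $0.10$ at this mass and $0.18$ at 3~TeV, compared with $0.26$ from model-independent fits. The last bound extends to any number of singlets, with the mass replaced by an effective one. We also bound the new contribution to the semileptonic CP asymmetry.

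\section{Introduction}

The CP asymmetry in $B\to\psi K_S$ and related modes is now known to high precision (we use the average quoted in ref.~\cite{men}):
\begin{equation}\label{apsi}
a_{\psi K_S}=0.708\pm0.011 .
\end{equation}
Here and below $B$ stands for $B_d$. If the mixing amplitude differs from its Standard Model (SM) form,
\begin{equation}\label{defD}
M_{12}=\Delta\,M_{12}^{\rm SM},\qquad \Delta\equiv r_d^2e^{2i\theta_d},
\end{equation}
then $a_{\psi K_S}=\sin(2\beta+2\theta_d)$. A further input is needed to separate $\beta$ from $\theta_d$.

Eyal and Nir~\cite{en} showed that this can be done when the $3\times3$ CKM matrix is not unitary. For an extra singlet down quark they bounded $\beta$ through the sides of the unitarity quadrangle, and obtained
\begin{equation}\label{ENres}
-0.8\lesssim\sin2\theta_d\leq1,\qquad 0.5\lesssim r_d\lesssim3.2 .
\end{equation}
The model has since been fitted to much better data~\cite{bbv,abks,bbcj,men}; see ref.~\cite{road} for a review. Model-independent fits limit the relative new contribution to $M_{12}$ to $h_d<0.26$ at 95\% CL~\cite{charles}. These analyses rely on tree-level CKM data. In particular, the model-independent constraint on the phase depends on $|V_{ub}/V_{cb}|$, whose inclusive and exclusive determinations have long been in tension.

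In this work we bound $\theta_d$ and $r_d$ without any CKM input. The amplitudes that we need are known. The interference term in $M_{12}$ was computed by Barenboim and Botella~\cite{bb}, and the heavy quark box is given in refs.~\cite{ilw,bbcj}. The closest earlier discussion is that of Barenboim, Botella and Vives~\cite{bbv}, who compared the mixing and rare decay amplitudes but dropped the interference term in the comparison. Bobeth {\it et al.}~\cite{bbcj} noted that the two kinds of process together can determine the heavy mass. The cancellation of CKM factors and of $f_B$ in ${\rm BR}(B\to\mu^+\mu^-)/\Delta m_B$ is due to Buras~\cite{buras}, and relations between the purely new contributions to the two observables were studied in ref.~\cite{ghppy}.

What we add is the sum rule that results when the interference term is kept, and the bounds that follow from it. A numerical fit that includes all these amplitudes obeys the sum rule implicitly. To our knowledge it has not been stated, nor used to remove the CKM input.

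Section 2 sets up the formalism and derives the general inequalities. We apply them to one singlet in section 3 and to several singlets in section 4. Section 5 contains our conclusions.

\section{Violation of CKM Unitarity, $B-\bar B$ Mixing and $B\to\mu^+\mu^-$}

Let $\lambda_q=V_{qd}^*V_{qb}$. Following ref.~\cite{en}, we describe the violation of unitarity by
\begin{equation}
U_{db}=\lambda_u+\lambda_c+\lambda_t,\qquad w\equiv re^{-i\phi}\equiv U_{db}/\lambda_t .
\end{equation}
We consider models with two properties:
\begin{itemize}
\item[(i)] $\Delta$ is a quadratic polynomial in $w$.
\item[(ii)] The $B\to\mu^+\mu^-$ amplitude is the SM one multiplied by
\begin{equation}\label{defz}
z=1-w/w_0,
\end{equation}
where $w_0$ is a constant with $0<w_0<1$.
\end{itemize}
In both cases the SM amplitude is evaluated with the actual value of $\lambda_t$. For statements about $\beta$ and the semileptonic asymmetry we also assume, as in refs.~\cite{en,men}, that $b\to c\bar cs$ and $\Gamma_{12}$ are dominated by $W$ exchange.

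We trade $w$ for $z$ and write
\begin{equation}\label{PQH}
\Delta=P-2Qz+Hz^2 .
\end{equation}
The constants $P$, $Q$ and $H$ depend on the model. The observable that we use is
\begin{equation}\label{defR}
R\equiv\frac{\Gamma(B\to\mu^+\mu^-)/\Delta m_B}
{[\Gamma(B\to\mu^+\mu^-)/\Delta m_B]^{\rm SM}}=\frac{|z|^2}{|\Delta|},
\end{equation}
in which $|\lambda_t|$ and $f_B$ cancel.

Suppose that $P,H>0$, $Q\geq0$, $2PH>Q^2$ and $HR<1$. Then eqs.~(\ref{PQH}) and (\ref{defR}) bound both the modulus and the phase of $\Delta$, as we now show.

The triangle inequality gives $|\Delta|\leq P+2Q\sqrt{R|\Delta|}+HR|\Delta|$. Solving for $\sqrt{|\Delta|}$, we get
\begin{equation}\label{Dplus}
|\Delta|\leq\Delta_+\equiv
\left[\frac{Q\sqrt R+\sqrt{Q^2R+P(1-HR)}}{1-HR}\right]^2 .
\end{equation}
Equality holds for real negative $z$.

Next, with $u={\rm Re}\,z$, we have ${\rm Re}\,\Delta=P-2Qu+2Hu^2-H|z|^2$. Minimizing the middle two terms over $u$ gives
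\begin{equation}\label{ReD}
{\rm Re}\,\Delta\geq P-\frac{Q^2}{2H}-HR|\Delta| .
\end{equation}
Since $|\Delta|\geq{\rm Re}\,\Delta$, it follows that
\begin{equation}\label{Dminus}
|\Delta|\geq\Delta_-\equiv\frac{P-Q^2/(2H)}{1+HR}.
\end{equation}

Finally, put $\psi=\arg z$ and divide the imaginary part of eq.~(\ref{PQH}) by $|\Delta|$:
\begin{equation}\label{sinexact}
\sin2\theta_d=HR\sin2\psi-2Q\sqrt{R/|\Delta|}\,\sin\psi .
\end{equation}
For $A>0$ and $B\geq0$, let $G(A,B)$ be the maximum of $|A\sin2\psi-B\sin\psi|$. It equals the maximum of $A\sin2\psi+B\sin\psi$ on $[0,\pi/2]$, so it increases with $A$ and with $B$. The latter maximum lies at $4A\cos^2\psi+B\cos\psi-2A=0$, which gives
\begin{equation}\label{defG}
G(A,B)=\frac{D+3B}{4}\sqrt{1-\left(\frac{D-B}{8A}\right)^2},
\qquad D=\sqrt{B^2+32A^2}.
\end{equation}
Using eq.~(\ref{Dminus}), we obtain
\begin{equation}\label{sinbound}
|\sin2\theta_d|\leq G\!\left(HR,\;2Q\sqrt{R/\Delta_-}\right).
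\end{equation}

All three bounds weaken as $R$ grows, so an upper limit on $R$ is sufficient. The phase bound is close to optimal. Along any ray $\arg z=\psi$, the function $|z|^2-R|\Delta|$ is negative at the origin and positive at infinity, so every $\psi$ occurs. The true maximum of $|\sin2\theta_d|$ is therefore at least $G(HR,2Q\sqrt{R/\Delta_+})$.

Fits that assume unitarity do not measure $\Delta$ itself. They infer $\lambda_t$ from tree-level data, and so replace it by $\bar\lambda_t\equiv-\lambda_u-\lambda_c=\lambda_t(1-w)$. The quantities that they constrain are
\begin{equation}
\bar\Delta\equiv\frac{\Delta}{(1-w)^2}\equiv|\bar\Delta|e^{i\delta},
\qquad h_d\equiv|\bar\Delta-1| .
\end{equation}
If $\bar\beta$ is the angle obtained from $\bar\lambda_t$, then $a_{\psi K_S}=\sin(2\bar\beta+\delta)$.

Define $\bar z=z/(1-w)$ and $c=1-w_0$. From $1-w=c+w_0z$ we get
\begin{equation}\label{ell}
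\frac1{1-w}=\frac{1-w_0\bar z}{c}.
\end{equation}
Hence $\bar\Delta=\bar P-2\bar Q\bar z+\bar H\bar z^2$ and $|\bar z|^2=R|\bar\Delta|$, with
\begin{equation}\label{barred}
\bar P=\frac{P}{c^2},\qquad
\bar Q=\frac Qc+\frac{Pw_0}{c^2},\qquad
\bar H=H+\frac{2Qw_0}{c}+\frac{Pw_0^2}{c^2}.
\end{equation}
Eqs.~(\ref{Dplus}), (\ref{Dminus}) and (\ref{sinbound}) therefore hold also for $|\bar\Delta|$ and $\delta$, with barred constants. If moreover $\bar P\geq1$, then $h_d\leq\bar P-1+2\bar Q|\bar z|+\bar H|\bar z|^2$. Inserting $|\bar z|^2\leq R\bar\Delta_+$ gives
\begin{equation}\label{hbound}
h_d\leq\bar\Delta_+-1 ,
\end{equation}
with equality for real negative $\bar z$.

\section{One Extra SU(2)-Singlet Down Quark}

We add to the SM a vector-like quark $D(3,1)_{-1/3}$ of mass $M$, with Yukawa couplings $y_i$ to the quark doublets. The parameter $U_{db}$ is then the flavor changing $Z\bar db$ coupling. To leading order, $U_{db}=-y_dy_b^*v^2/(2M^2)$ with $v=246$~GeV.

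The effective Hamiltonians at the weak scale are~\cite{bb,bbv,ilw,bbcj}
\begin{align}
{\cal H}_{\mu\mu}&=\sqrt2G_F\left[U_{db}-\frac{4Y_0}{N}\lambda_t\right]
(\bar d_L\gamma^\mu b_L)(\bar\mu_L\gamma_\mu\mu_L),\label{Hmm}\\
{\cal H}_{\Delta B=2}&=\frac{G_F}{\sqrt2}
\left[\frac{S_0}{N}\lambda_t^2-\frac{8Y_0}{N}\lambda_tU_{db}+U_{db}^2+\rho\,U_{db}^2\right]
(\bar d_L\gamma^\mu b_L)^2 .\label{HBB}
\end{align}
In eq.~(\ref{Hmm}) we omit the vector muon current, which does not contribute to $B\to\mu^+\mu^-$.\footnote{Ref.~\cite{abs} reports an additional loop term in $b\to s\ell^+\ell^-$, proportional to $U_{sb}M^2/M_W^2$. At fixed Yukawa couplings such a term would survive as $M\to\infty$, in conflict with decoupling. We follow the matching of refs.~\cite{ilw,bbcj}, where it is absent.}
Here $N=2\sqrt2\pi^2/(G_FM_W^2)=370.5$. The Inami-Lim functions~\cite{il}, at $x=\bar m_t^2/M_W^2=4.09$, are
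\begin{align}
S_0&=\frac{x(4-11x+x^2)}{4(x-1)^2}+\frac{3x^3\ln x}{2(x-1)^3}=2.30,\\
Y_0&=\frac x8\left[\frac{x-4}{x-1}+\frac{3x\ln x}{(x-1)^2}\right]=0.941 .
\end{align}
The last term of eq.~(\ref{HBB}) is the box with two $D$ lines and two neutral Higgs lines, which was not included in ref.~\cite{en}. Its coefficient in ${\cal H}_{\Delta B=2}$ is $(y_dy_b^*)^2/(128\pi^2M^2)$, so that
\begin{equation}
\rho=\left(\frac{M}{4\pi v}\right)^2=\left(\frac{M}{3.094\ {\rm TeV}}\right)^2 .
\end{equation}

The same function $Y_0$ appears in both Hamiltonians for a simple reason. Consider the diagrams of order $\lambda_tU_{db}$ in the mixing. One of the two quark lines carries the top loop. The other either couples to the $Z$ with strength $U_{db}$, or enters a $W$ box through the mass-independent sum $\lambda_u+\lambda_c+\lambda_t=U_{db}$. In both cases it acts as $U_{db}$ times a left-handed muon line, since $d_L$ and $\mu_L$ have the same weak isospin.

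We can therefore complete the square. Define
\begin{equation}
w_0=\frac{4Y_0}{N}=0.01016,\qquad k=\frac{16Y_0^2}{NS_0}=0.0166 .
\end{equation}
The bracket in eq.~(\ref{Hmm}) is $U_{db}-w_0\lambda_t=-w_0\lambda_tz$, which confirms property (ii). Since $w_0^2=kS_0/N$, the bracket in eq.~(\ref{HBB}) is
\begin{equation}
(1-k)\frac{S_0}{N}\lambda_t^2+(U_{db}-w_0\lambda_t)^2+\rho\,U_{db}^2 .
\end{equation}
Dividing by $S_0\lambda_t^2/N$, we arrive at the sum rule
\begin{equation}\label{sumrule}
\boxed{\;r_d^2e^{2i\theta_d}=1-k+kz^2+k\rho\,(1-z)^2,\qquad |z|^2=R\,r_d^2\;}
\end{equation}
In the notation of section 2,
\begin{equation}\label{PQHmodel}
P=1-k+k\rho,\qquad Q=k\rho,\qquad H=k(1+\rho).
\end{equation}

To evaluate $R$ we neglect $m_\mu^2/m_B^2$ and use
\begin{align}
\Gamma(B\to\mu^+\mu^-)&=\frac{G_F^2f_B^2m_\mu^2m_B}{16\pi}\,w_0^2|\lambda_t|^2|z|^2,\\
\Delta m_B&=\frac{\sqrt2G_F}{3}\,\eta_B\hat Bf_B^2m_B\,\frac{S_0}{N}|\lambda_t|^2r_d^2 .
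\end{align}
Their ratio gives
\begin{equation}\label{kR}
kR=\frac{16\sqrt2\pi}{3}\,\frac{\eta_B\hat B}{G_Fm_\mu^2}\,
\frac{{\rm BR}(B\to\mu^+\mu^-)}{\tau_B\Delta m_B}.
\end{equation}
With $\eta_B=0.55$~\cite{bjw} and $\tau_B\Delta m_B=0.770$, this is
\begin{equation}
R\simeq0.96\,\frac{\hat B}{1.22}\,\frac{{\rm BR}(B\to\mu^+\mu^-)}{10^{-10}} .
\end{equation}

We take the CMS limit, ${\rm BR}(B\to\mu^+\mu^-)<1.9\times10^{-10}$ at 95\% CL~\cite{cms}, and raise $\hat B=1.222\pm0.061$~\cite{hpqcd} by two standard deviations. This gives $R\leq2.0$, which is our reference value. LHCb has very recently reported evidence for the decay~\cite{lhcb}. We did not have the numerical result and have not used it. We therefore give results for $R=1$, $2$ and $3$; the formulas can be evaluated for any other value.

Consider first $\rho=0$, which is the mixing amplitude used in ref.~\cite{en}. Then $Q=0$, and the bounds of section 2 become
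\begin{equation}\label{light}
|\sin2\theta_d|\leq kR,\qquad
\frac{1-k}{1+kR}\leq r_d^2\leq\frac{1-k}{1-kR}.
\end{equation}
All of these are attained. The phase is thus bounded directly by the right-hand side of eq.~(\ref{kR}), which is $0.033$ for $R=2$.

Realistic masses require the box. The range left open by direct searches and still accessible at the LHC is roughly 1.5 to 3~TeV (see {\it e.g.} ref.~\cite{abs}). Table~\ref{tab} gives the bounds in this range. Eq.~(\ref{hbound}) applies because $\bar P\geq(1-k)/c^2=1.0037$.

\begin{table}[htb]
\centering
\begin{tabular}{cc|cc|cc}
$R\leq$ & $M$ [TeV] & $|\sin2\theta_d|\leq$ & $r_d^2$ & $|\sin\delta|\leq$ & $h_d\leq$\\ \hline
  & 1.5 & 0.027 & 0.967 -- 1.016 & 0.043 & 0.059\\
1 & 2   & 0.034 & 0.966 -- 1.029 & 0.051 & 0.073\\
  & 3   & 0.057 & 0.964 -- 1.066 & 0.075 & 0.111\\ \hline
  & 1.5 & 0.050 & 0.948 -- 1.042 & 0.073 & 0.095\\
2 & 2   & 0.062 & 0.944 -- 1.061 & 0.086 & 0.116\\
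  & 3   & 0.099 & 0.934 -- 1.118 & 0.124 & 0.177\\ \hline
  & 1.5 & 0.072 & 0.929 -- 1.067 & 0.101 & 0.131\\
3 & 2   & 0.089 & 0.924 -- 1.093 & 0.118 & 0.158\\
  & 3   & 0.139 & 0.907 -- 1.171 & 0.170 & 0.243
\end{tabular}
\caption{Bounds from eqs.~(\ref{Dplus}), (\ref{Dminus}), (\ref{sinbound}) and (\ref{hbound}), rounded outwards. No CKM input is used.}
\label{tab}
\end{table}

As an example, take $M=1.5$~TeV and $R=2$. Then $\rho=0.235$ and $(P,Q,H)=(0.98730,0.00390,0.02050)$. We find $\Delta_-=0.9481$, $\Delta_+=1.0413$ and $G(0.04100,0.01133)=0.0492$. The barred constants are $(1.00767,0.01418,0.02069)$, and they give $\bar\Delta_-=0.9630$ and $\bar\Delta_+=1.0949$.

For every entry, eq.~(\ref{ReD}) gives ${\rm Re}\,\Delta>0.8$ and ${\rm Re}\,\bar\Delta>0.8$. There is therefore no second solution with $2\theta_d$ or $\delta$ near $\pi$.

The inequalities are exact consequences of eqs.~(\ref{Hmm}) and (\ref{HBB}), but those Hamiltonians are approximate. They omit corrections of relative order $v^2/M^2$, corrections from the small diagonal violations of unitarity, and the running between $M$ and the weak scale. The QCD factor $\eta_B$ is common to all terms only at leading logarithmic order. We estimate that these effects rescale the $\lambda_tU_{db}$ and $U_{db}^2$ coefficients by real factors within about 10\% of unity. They preserve the form (\ref{PQH}), and a 10\% change in either coefficient moves the phase bound by about $0.01$ or less for $M\leq2$~TeV and $R=2$.

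We now compare with earlier bounds.
\begin{itemize}
\item The range of $\sin2\theta_d$ in eq.~(\ref{ENres}) shrinks by a factor of 18 at 1.5~TeV and of 9 at 3~TeV.
\item The bound on $h_d$ is stronger than the model-independent value $0.26$~\cite{charles} by a factor of $2.7$ at 1.5~TeV. It remains stronger in the whole table, even for $R=3$.
\item The gain in $\delta$ is smaller. A current tree-level fit has $\bar\eta=0.379^{+0.022}_{-0.021}$, against $0.356$ in the full fit~\cite{bbtop}. Since $\partial(2\bar\beta)/\partial\bar\eta\approx2$, this suggests $\delta\approx-0.05\pm0.04$. Our bound is independent of that determination, and for $M\leq2$~TeV it removes the lower part of its two-sigma range.
\end{itemize}

The sum rule has three further consequences. We quote them for $M=1.5$~TeV and $R\leq2$.

First, $a_{\psi K_S}$ measures $\beta$ even though the CKM matrix is not unitary. On the branch $\cos(2\beta+2\theta_d)>0$, eq.~(\ref{apsi}) gives
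\begin{equation}
\beta=22.5^\circ\pm0.5^\circ-\theta_d,\qquad|\theta_d|\leq1.5^\circ .
\end{equation}

Second, the phase of the $Z\bar db$ coupling is tied to its modulus. The rare decay confines $w$ to a circle~\cite{bbv}, $|w-w_0|^2=w_0^2Rr_d^2$. With $r_d$ bounded, its radius is known without CKM input:
\begin{equation}
\cos\phi=\frac{r^2+w_0^2(1-Rr_d^2)}{2rw_0},\qquad
r\leq w_0\left(1+\sqrt{R\Delta_+}\right)<0.025 .
\end{equation}
For instance, $r=0.02$ requires $|\phi|\leq45^\circ$.

Third, we can bound the semileptonic asymmetry. Since $\Gamma_{12}$ is built from $\lambda_u$ and $\lambda_c$, the relevant factor is $\bar\Delta$ rather than $\Delta$. Let $g$ be the SM value of $\Gamma_{12}/M_{12}$, computed with $\bar\lambda_t$. Then
\begin{equation}
a_{\rm SL}={\rm Im}\frac{g}{\bar\Delta}
={\rm Im}\,g\;\frac{\cos\delta}{|\bar\Delta|}-{\rm Re}\,g\;\frac{\sin\delta}{|\bar\Delta|},
\qquad\frac{|\sin\delta|}{|\bar\Delta|}\leq0.076 .
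\end{equation}
The corresponding range in ref.~\cite{en} extended from $-4.0$ to $1.4$. With ${\rm Re}\,g\approx-5\times10^{-3}$~\cite{men}, the second term is below $4\times10^{-4}$ in magnitude. At 3~TeV it is below $7\times10^{-4}$.

\section{Several Singlet Down Quarks}

Now take any number of singlets, with masses $M_i$. We have $U_{db}=\sum_iu_i$, where $u_i=-y_{di}y_{bi}^*v^2/(2M_i^2)$. Only the last term of eq.~(\ref{HBB}) changes. In the box, the two heavy propagators replace $1/M^2$ by $\int_0^\infty dt\,[(t+M_i^2)(t+M_j^2)]^{-1}$. Therefore
\begin{equation}
\rho\,U_{db}^2=\sum_{i,j}\rho_{ij}u_iu_j,\qquad
\rho_{ij}=\frac{M_i^2M_j^2}{(4\pi v)^2}\int_0^\infty\frac{dt}{(t+M_i^2)(t+M_j^2)} .
\end{equation}
The sum rule (\ref{sumrule}) continues to hold, but $\rho$ may be complex.

Since $(t+M_i^2)(t+M_j^2)\geq(t+M_iM_j)^2$, we have $0<\rho_{ij}\leq M_iM_j/(4\pi v)^2$. It follows that
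\begin{equation}\label{Meff}
|\rho|\leq\rho_{\rm eff}\equiv\left(\frac{M_{\rm eff}}{4\pi v}\right)^2,
\qquad M_{\rm eff}\equiv\frac{\sum_i|u_i|M_i}{|\sum_iu_i|}.
\end{equation}
If the masses are equal, or if the $u_i$ share a common phase, then $\rho$ is real and positive and section 3 applies unchanged. In the second case $M_{\rm eff}$ is a weighted average of the masses.

The bound on $h_d$ survives for arbitrary phases. From eqs.~(\ref{ell}) and (\ref{sumrule}),
\begin{equation}
\bar\Delta=\frac{1-k}{c^2}(1-w_0\bar z)^2+k\bar z^2+\frac{k\rho}{c^2}(1-\bar z)^2 .
\end{equation}
Because $(1-k)/c^2>1$, the triangle inequality gives
\begin{equation}\label{Fy}
|\bar\Delta|\leq1+h_d\leq F(|\bar z|),\qquad
F(y)\equiv\frac{1-k}{c^2}(1+w_0y)^2+ky^2+\frac{k\rho_{\rm eff}}{c^2}(1+y)^2 .
\end{equation}
The function $F$ is $\bar P+2\bar Qy+\bar Hy^2$ for a single quark of mass $M_{\rm eff}$. The steps leading to eqs.~(\ref{Dplus}) and (\ref{hbound}) can thus be repeated. The last column of table~\ref{tab} holds for any number of singlets with $M_{\rm eff}\leq M$, and a single quark of mass $M$ saturates it.

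Conversely, an observed deviation sets a lower limit on the mass. The function $F$ is increasing, and $|\bar z|^2\leq R(1+h_d)$. Eq.~(\ref{Fy}) then gives
\begin{equation}\label{masslim}
\left(\frac{M_{\rm eff}}{4\pi v}\right)^2\geq
\frac{c^2(1+h_d-ky^2)-(1-k)(1+w_0y)^2}{k(1+y)^2},\qquad y=\sqrt{R(1+h_d)} .
\end{equation}
For $R\leq2$, a deviation $h_d=0.2$ requires $M_{\rm eff}>3.2$~TeV. Reaching $h_d=0.26$ requires $M_{\rm eff}>3.9$~TeV.

Some restriction on $M_{\rm eff}$ is necessary. If $u_1=-u_2$ and $M_1\neq M_2$, then $U_{db}=0$ and the rare decay is unaffected. The box is then $u_1^2(\rho_{11}-2\rho_{12}+\rho_{22})$, which does not vanish.

One relation holds for all masses and phases. Eq.~(\ref{ell}) implies $2\theta_d=\delta-2\arg(1-w_0\bar z)$, so
\begin{equation}
|2\theta_d-\delta|\leq2\arcsin\left(w_0\sqrt{R|\bar\Delta|}\right)\leq0.033 ,
\end{equation}
where the last step uses $R\leq2$ and $|\bar\Delta|\leq1.26$. Any model-independent bound on $\delta$ therefore bounds $\theta_d$ in these models, up to this small correction.

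\section{Conclusions}

In models with extra SU(2)-singlet down quarks, the $Z$-mediated contributions to $B-\bar B$ mixing combine into the square of the $B\to\mu^+\mu^-$ amplitude. The sum rule (\ref{sumrule}) adds the heavy quark box to this square. It turns an upper limit on ${\rm BR}(B\to\mu^+\mu^-)/\Delta m_B$ into two-sided bounds on the phase and modulus of $M_{12}/M_{12}^{\rm SM}$. The only hadronic input is the bag parameter, and $|V_{ub}|$, $|V_{cb}|$ and $\gamma$ are not needed.

For $R\leq2$ and one singlet of mass 1.5~(3)~TeV, we obtain $|\sin2\theta_d|\leq0.05\ (0.10)$ and $h_d\leq0.10\ (0.18)$. The bound on $h_d$ is optimal at given $R$, and it holds for any number of singlets in terms of $M_{\rm eff}$. Within this mass range, $a_{\psi K_S}$ determines $\beta$ to a few degrees without assuming CKM unitarity.

Our bounds do not improve on the model-independent ones for $M_{\rm eff}\gtrsim4$~TeV, and they do not cover extra up quarks or a fourth generation. They depend on the data almost entirely through $R$, so they will tighten as ${\rm BR}(B\to\mu^+\mu^-)$ is measured more precisely if it is near its SM value.

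\end{document}
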